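\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{observation}[thm]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title{Polynomially many colors suffice to recolor $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconfiguration graph $\cR_k(G)$ has the proper $k$-colorings of a graph $G$ as its vertices, two colorings being adjacent when they disagree at a single vertex. Lei, Ma, Miao, Shi and Wang constructed $t$-chromatic $P_5$-free graphs $G$ with $\cR_k(G)$ disconnected for all $t\geq4$ and $t<k\leq\binom t2$, and asked what happens for larger $k$.

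In this paper, we prove that the threshold for connectivity is polynomial in $t$. If $G$ is a $t$-colorable $P_5$-free graph on $n$ vertices and $k\geq(2t)^{29}$, then $\cR_k(G)$ is connected and has diameter at most $8n^2$. The main step is to show that some set of at most $t^{24}$ vertices meets every maximal independent set of $G$. We also obtain a dichotomy for every graph $H$: either the threshold for $H$-free graphs is polynomial in the chromatic number, or there is no threshold even for bipartite $H$-free graphs.

\medskip
\noindent\textbf{Keywords:} reconfiguration graphs; $P_5$-free graphs; $k$-mixing; frozen colorings; maximal independent sets
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a combinatorial problem can be reached from another by small changes, with every intermediate stage again a solution. Vertex coloring is among the most studied examples; see the surveys of van den Heuvel \cite{Heuvel} and Nishimura \cite{Nishimura}.

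Graphs in this paper are finite and simple, and colorings are proper. A \emph{$k$-coloring} takes its colors from $[k]=\{1,\ldots,k\}$. The \emph{reconfiguration graph} $\cR_k(G)$ has one vertex for each $k$-coloring of $G$, and two colorings are adjacent when they disagree at exactly one vertex. We call $G$ \emph{$k$-mixing} if $\cR_k(G)$ is connected. An isolated vertex of $\cR_k(G)$ is a \emph{frozen} coloring. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and $P_\ell$ is the path on $\ell$ vertices. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number.

A basic question is how many colors are needed to make every $t$-colorable graph in a given class mixing. Bonamy and Bousquet \cite{BB} showed that $t+1$ colors are enough for $P_4$-free graphs. For $P_6$-free graphs no number is enough, since for each $k\geq3$ some bipartite $P_6$-free graph has a frozen $k$-coloring \cite{BB,CHJ}. Among paths, this leaves $P_5$. Bipartite $P_5$-free graphs are $k$-mixing for all $k\geq3$ \cite{BJLPP}, but Feghali and Merkel \cite{FM} found $7p$-chromatic $P_5$-free graphs that are not $8p$-mixing. Results on subclasses appear in \cite{BCH,BCM,EH}. For the whole class, Lei, Ma, Miao, Shi and Wang proved the following.

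\begin{thm}[\cite{LMMSW}]\label{thm:lei}
Every $3$-colorable $P_5$-free graph is $k$-mixing for all $k\geq4$. If $t\geq4$ and $t+1\leq k\leq\binom t2$, then some $t$-chromatic $P_5$-free graph is not $k$-mixing.
\end{thm}

They left the remaining range as a problem.

\begin{problem}[\cite{LMMSW}]\label{prob:lei}
Given $t\geq4$ and $k>\binom t2$, is there a $t$-chromatic $P_5$-free graph that is not $k$-mixing?
\end{problem}

Let $f(t)$ be the least integer such that every $t$-colorable $P_5$-free graph is $k$-mixing for all $k\geq f(t)$. Two known results together show that $f(t)$ exists. Kierstead, Penrice and Trotter \cite{KPT} bounded the number of colors used by First-Fit on a $P_5$-free graph by a function of its clique number, and a graph is $k$-mixing whenever $k$ exceeds the largest number of colors that First-Fit can use on it \cite{BB}. Thus Problem~\ref{prob:lei} is a question about the growth of $f$. This route gives no polynomial bound: even for unrestricted on-line algorithms, the bound in \cite{KPT} is exponential. Our main result is that $f$ grows polynomially.

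\begin{thm}\label{thm:main}
Let $G$ be a $t$-colorable $P_5$-free graph on $n$ vertices. For every $k\geq(2t)^{29}$, the graph $\cR_k(G)$ is connected and has diameter at most $8n^2$.
\end{thm}

Hence $\binom t2<f(t)\leq(2t)^{29}$ for $t\geq4$. Nguyen \cite{Nguyen} proved that there is a constant $d_0$ such that $\chi(G)\leq\omega(G)^{d_0}$ for all $P_5$-free graphs $G$. So the chromatic number can be replaced by the clique number.

\begin{cor}
There is a constant $d$ such that every $P_5$-free graph $G$ is $k$-mixing for all $k\geq\omega(G)^d$.
\end{cor}

The color classes of a frozen coloring are pairwise disjoint maximal independent sets. Any proof of Theorem~\ref{thm:main} therefore has to bound the number of such sets. We do so in a strong form.

\begin{thm}\label{thm:hit}
Every nonempty $t$-colorable $P_5$-free graph has a set of at most $t^{24}$ vertices that meets all its maximal independent sets.
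\end{thm}

The closest earlier work is that of Hajebi, Li and Spirkl \cite{HLS}. They showed that the \emph{maximum} independent sets of a $P_5$-free graph can be met by a set whose size is bounded by a superexponential function of $\omega(G)$, and they conjectured a polynomial bound. Such a bound follows from Theorem~\ref{thm:hit} and \cite{Nguyen}. For recoloring, it is essential that all \emph{maximal} independent sets are met, however small they are.

Belavadi, Cameron and Merkel \cite{BCM} proved that every $H$-free graph $G$ is $k$-mixing for all $k>\chi(G)$ if and only if $H$ is an induced subgraph of $P_4$ or $P_3+K_1$, where $+$ denotes disjoint union. Theorem~\ref{thm:main} is the only difficult case of the corresponding classification in which any function of $\chi(G)$ is allowed.

\begin{thm}\label{thm:dich}
Let $H$ be a graph.
\begin{enumerate}
\item[(i)] If $H$ is an induced subgraph of $P_5$, or of $K_{1,m}+K_1$ for some $m\geq1$, then there is a polynomial $p$ such that every $t$-colorable $H$-free graph is $k$-mixing for all $k\geq p(t)$.
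\item[(ii)] Otherwise, for every $k\geq4$ some bipartite $H$-free graph is not $k$-mixing.
\end{enumerate}
\end{thm}

Section~\ref{sec:pre} collects notation and standard tools. Theorems~\ref{thm:hit}, \ref{thm:main} and \ref{thm:dich} are proved in Sections~\ref{sec:hit}, \ref{sec:main} and \ref{sec:dich}, in that order. None of these proofs uses Nguyen's theorem. The last section contains open problems.

\section{Preliminaries}\label{sec:pre}

We write $x\sim y$ if $x$ and $y$ are adjacent, and $N(x)$ for the neighborhood of $x$. For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. A subscript indicates the graph when necessary. A vertex set is \emph{connected} if it induces a connected graph, and components are identified with their vertex sets. One set \emph{avoids} another if they are disjoint, and two sets are \emph{comparable} if one contains the other.

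Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A vertex is \emph{mixed} on $A$ if it lies outside $A$ and has both a neighbor and a nonneighbor in $A$. A set on which no vertex is mixed is \emph{homogeneous}. A graph $G$ is \emph{prime} if it has no homogeneous set $A$ with $2\leq|A|<|V(G)|$.

The following facts are folklore; see, for example, \cite{HLS,Nguyen}.

\begin{observation}\label{obs:p5}
The following hold in every $P_5$-free graph.
\begin{enumerate}
\item[(i)] No vertex is mixed on each of two anticomplete connected sets.
\item[(ii)] If two nonadjacent vertices $u,u'$ have a common neighbor in an independent set $X$, then $N(u)\cap X$ and $N(u')\cap X$ are comparable.
\end{enumerate}
\end{observation}

\begin{proof}
A vertex mixed on a connected set is mixed on an edge of that set, and a vertex mixed on two anticomplete edges is the middle of an induced $P_5$. If (ii) fails, then there is an induced path $yuxu'y'$ with $x,y,y'\in X$.
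\end{proof}

A \emph{step} recolors one vertex and keeps the coloring proper.

\begin{observation}\label{obs:few}
Let $\alpha$ be a $t$-coloring of a graph on $n$ vertices. Every $k$-coloring that uses at most $k-2t$ colors can be transformed to $\alpha$ in at most $2n$ steps.
\end{observation}

\begin{proof}
Choose distinct unused colors $c_1,\ldots,c_t\in[k]\setminus[t]$. First recolor every vertex $x$ with $c_{\alpha(x)}$, and then recolor every vertex $x$ with $\alpha(x)$.
\end{proof}

We need two classical theorems.

\begin{thm}[Bacs\'o and Tuza \cite{BT}]\label{thm:bt}
Every connected $P_5$-free graph has a dominating set that is a clique or induces $P_3$.
\end{thm}

\begin{thm}[Gallai \cite{Gallai}]\label{thm:gallai}
Let $G$ be a connected graph with at least two vertices. There are a connected graph $F$ with at least two vertices, which is complete or prime, and a partition of $V(G)$ into nonempty sets $M_v$, $v\in V(F)$, such that for $u\neq v$ the sets $M_u$ and $M_v$ are complete if $uv\in E(F)$ and anticomplete otherwise.
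\end{thm}

\section{Proof of Theorem~\ref{thm:hit}}\label{sec:hit}

We prove a weighted version, which is the form needed in Section~\ref{sec:main}. A \emph{set coloring} of a graph assigns to each vertex $v$ a nonempty finite set $\alpha(v)$, so that adjacent vertices receive disjoint sets. For a vertex set $U$, put $\alpha(U)=\bigcup_{u\in U}\alpha(u)$.

\begin{thm}\label{thm:weighted}
Let $G$ be a nonempty $P_5$-free graph with a set coloring $\alpha$. Then some set $Y\subseteq V(G)$ meets every maximal independent set of $G$ and satisfies
\[
\sum_{y\in Y}|\alpha(y)|^{24}\leq|\alpha(V(G))|^{24}.
\]
\end{thm}

Theorem~\ref{thm:hit} is the case in which every $\alpha(v)$ has one element.

The idea is as follows. A maximal independent set that avoids a cutset $S$ is maximal in each component of $G-S$, so all such sets can be met by applying induction to one component. We start with all minimal cutsets and discard them until few remain. Discarding them creates subproblems located in pairwise complete sets. These sets have disjoint color sets, so most of the subproblems are cheap, and their total cost is bounded by a convergent series.

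\subsection{Prerequisites}

In this subsection, $F$ is a $P_5$-free graph and $W\subseteq V(F)$. A \emph{$W$-cut} is an inclusion-minimal set $S\subseteq V(F)$ such that $W$ meets at least two components of $F-S$. The components of $F-S$ that meet $W$ are the \emph{sides} of $S$. By minimality, each vertex of $S$ has a neighbor in each side. So Observation~\ref{obs:p5}(i) gives the following property.

\medskip
\noindent\textbf{(P1)} Every vertex of a $W$-cut is mixed on at most one side and is complete to all other sides.
\medskip

We say that $W$-cuts $S_1,\ldots,S_r$ are \emph{aligned at} a vertex $x\in W$ if $x$ lies in none of them and there is an independent set that meets, for every $l\in[r]$, a side of $S_l$ not containing $x$. This property passes to subfamilies.

\begin{lem}\label{lem:align}
Let $S_1,\ldots,S_M$ be $W$-cuts, and let $A_l\subseteq W$ and $B_l$ be distinct sides of $S_l$. Suppose that an independent set $X$ meets every $A_l$ and an independent set $X'$ meets every $B_l$. Then at least $M/8$ of these cuts are aligned at some vertex of $W$.
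\end{lem}

\begin{proof}
Choose $x_l\in X\cap A_l$ and $y_l\in X'\cap B_l$, so that $x_l\not\sim y_l$. If $x_m\in S_l$, then $x_m$ is not complete to $A_l$, and so $x_m\sim y_l$ by (P1).

Form a graph on $[M]$ by joining $l$ and $m$ when $x_m\in S_l$ and $x_l\in S_m$. Suppose that it has a triangle, say on $1,2,3$. Then $x_3$ is a common neighbor of $y_1$ and $y_2$, while $x_2\in N(y_1)\setminus N(y_2)$ and $x_1\in N(y_2)\setminus N(y_1)$. This contradicts Observation~\ref{obs:p5}(ii). By Mantel's theorem, the graph has at most $M^2/4$ edges. Hence the number of ordered pairs $(m,l)$ with $x_m\notin S_l$ is at least $M+\binom M2-M^2/4\geq M^2/4$.

It follows that some vertex $x=x_m\in W$ lies outside at least $M/4$ of the cuts. For each of them, $x\notin A_l$ or $x\notin B_l$. One of these alternatives holds for at least $M/8$ cuts, and then $X$ or $X'$ shows that these cuts are aligned at $x$.
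\end{proof}

Let $\cI(F)$ be the family of maximal independent sets of $F$. For a vertex $b$ and a set $U$, let
\[
\cI(F,b,U)=\{I\in\cI(F):\ \emptyset\neq I\cap N(b)\subseteq U\}.
\]
For a $W$-cut $S$ and a vertex $x\in W\setminus S$, let
\[
\cJ(x,S)=\{I\in\cI(F):\ x\notin I\text{ and }I\cap N(x)\cap S=\emptyset\}.
\]
By maximality, every member of $\cJ(x,S)$ meets $N(x)$.

\begin{lem}\label{lem:private}
Let $S_1,\ldots,S_r$ be aligned at $x$. Then there are pairwise complete, possibly empty, sets $U_1,\ldots,U_r$ such that, for each $l\in[r]$, the family
\[
\cJ(x,S_l)\setminus\bigcup_{m\neq l}\cJ(x,S_m)
\]
is contained in the union of at most $r$ families of the form $\cI(F,b,U_l)$.
\end{lem}

\begin{proof}
Choose $z_1,\ldots,z_r$ in a common independent set, with $z_l$ in a side of $S_l$ not containing $x$. For $u\in N(x)$, let $T(u)=\{l\in[r]:u\in S_l\}$. We have the following property.

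\medskip
\noindent\textbf{(P2)} If $u,u'\in N(x)$ are nonadjacent and $m\in T(u)\setminus T(u')$, then $u\sim z_m$ and $u'\not\sim z_m$.
\medskip

Indeed, $u'$ lies in the side of $S_m$ containing $x$, so $u'\not\sim z_m$. The vertex $u$ is mixed on this side, so $u\sim z_m$ by (P1).

Consequently $T(u)$ and $T(u')$ are comparable for all nonadjacent $u,u'\in N(x)$. Otherwise, take $m\in T(u)\setminus T(u')$ and $l\in T(u')\setminus T(u)$; then $z_muxu'z_l$ is an induced $P_5$. In particular, the sets
\[
U_l=\{u\in N(x):T(u)=[r]\setminus\{l\}\}
\]
are pairwise complete.

Now let $I$ belong to $\cJ(x,S_l)$ and to no other $\cJ(x,S_m)$. We show that $I\in\cI(F,b,U_l)$ for some $b\in\{x\}\cup\{z_m:m\neq l\}$. The sets $T(u)$ with $u\in I\cap N(x)$ form a nonempty chain whose union is $[r]\setminus\{l\}$. Hence $I$ contains a vertex $w\in U_l$. If $I\cap N(x)\subseteq U_l$, take $b=x$.

Otherwise, choose $u\in(I\cap N(x))\setminus U_l$ with $T(u)$ largest, and choose $m\in T(w)\setminus T(u)$. By (P2), $w\sim z_m$ and $u\not\sim z_m$. Let $h\in I\cap N(z_m)$. Then $h\sim x$, since otherwise $hz_mwxu$ is an induced $P_5$. As a common neighbor of $x$ and $z_m$, the vertex $h$ lies in $S_m$. Thus $T(h)\not\subseteq T(u)$, and the choice of $u$ gives $h\in U_l$. So we can take $b=z_m$.
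\end{proof}

\begin{lem}\label{lem:chain}
Let $S$ be a $W$-cut and $x\in W\setminus S$. Then there are pairwise complete sets $U_1,\ldots,U_s$ and $W$-cuts $S'_1,\ldots,S'_s$ with the following property. For every $I\in\cJ(x,S)$ there is $j\in[s]$ such that $I\in\cI(F,x,U_j)$ and $I$ avoids $S'_j$.
\end{lem}

\begin{proof}
Choose $z\in W$ in a side of $S$ not containing $x$. For $I\in\cJ(x,S)$, put $C_I=\{x\}\cup(I\cap N(x))$. This set is connected. It is anticomplete to $\{z\}$, because all common neighbors of $x$ and $z$ lie in $S$. Let $Z_I$ be the component of $F-(C_I\cup N(C_I))$ containing $z$. Since $N(Z_I)\subseteq N(C_I)$ and $I$ avoids $N(C_I)$, the set $I$ avoids $N(Z_I)$. Moreover, $N(Z_I)$ separates $z$ from $x$, so it contains a $W$-cut.

Let $Z_1,\ldots,Z_s$ be the distinct sets of the form $Z_I$. Choose a $W$-cut $S'_j\subseteq N(Z_j)$, and let $U_j$ be the union of the sets $I\cap N(x)$ over all $I$ with $Z_I=Z_j$. It remains to prove that $I\cap N(x)$ is complete to $J\cap N(x)$ whenever $Z_I\neq Z_J$.

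By symmetry, assume $Z_J\not\subseteq Z_I$. Then $Z_J$ meets $C_I\cup N(C_I)$. As $Z_J$ avoids $\{x\}\cup N(x)$, some $u\in I\cap N(x)$ has a neighbor in $Z_J$. Since $u\not\sim z$, the vertex $u$ is mixed on $Z_J$. If some $u'\in I\cap N(x)$ had no neighbor in $Z_J$, then $u$ would be mixed on both of the anticomplete connected sets $\{x,u'\}$ and $Z_J$. Hence every vertex of $I\cap N(x)$ is mixed on $Z_J$. Such a vertex lies outside $C_J$ and is adjacent to $x\in C_J$. By Observation~\ref{obs:p5}(i), it is complete to $C_J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

Suppose that the theorem is false, and choose a counterexample $(G,\alpha)$ with as few vertices as possible. For $U\subseteq V(G)$, put
\[
\nu(U)=\frac{|\alpha(U)|}{|\alpha(V(G))|}.
\]
The function $\nu$ is monotone and subadditive, and it is additive on pairwise complete sets. Define the \emph{cost} of a set $Y$ to be $\sum_{y\in Y}\nu(\{y\})^{24}$. For a family $\mathcal F$ of nonempty vertex sets, let $\tau(\mathcal F)$ be the least cost of a set meeting all its members. Then $\tau(\cI(G))>1$, while $\tau(\cI(G[A]))\leq\nu(A)^{24}$ for every nonempty $A\subsetneq V(G)$.

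If $A$ is a component of $F-S$ and $I\in\cI(F)$ avoids $S$, then $I\cap A\in\cI(F[A])$. This gives the next property.

\medskip
\noindent\textbf{(P3)} Let $F$ be an induced subgraph of $G$, and let $A$ be a side of a $W$-cut $S$ of $F$. Then some set of cost at most $\nu(A)^{24}$ meets all members of $\cI(F)$ that avoid $S$.
\medskip

Call a set $U\subseteq V(G)$ \emph{cheap} if $\tau(\cI(F,b,U))\leq\nu(U)^{12}$ for every induced subgraph $F$ of $G$ and every $b\in V(F)$. The empty set is cheap.

Given an induced subgraph $F$ of $G$ and $W\subseteq V(F)$, a \emph{cover} is a pair $(\cS,Y)$, where $\cS$ is a family of $W$-cuts of $F$ and $Y$ is a vertex set, such that every member of $\cI(F)$ that avoids some $W$-cut either meets $Y$ or avoids a member of $\cS$. For an integer $q_0\geq2$, put
\[
\varepsilon(q_0)=\frac{11}{10}\sum_{q\geq q_0}\frac{49q^2+48q+16}{q^{12}}.
\]
The numerator is at most $77q^2$ for $q\geq2$, and at most $62q^2$ for $q\geq4$. Also $\sum_{q\geq q_0}q^{-10}\leq q_0^{-10}+q_0^{-9}/9$. Therefore
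\begin{equation}\label{eq:eps}
\varepsilon(2)<\tfrac12
\qquad\text{and}\qquad
\varepsilon(q_0)\leq25q_0^{-9}\quad\text{for }q_0\geq4.
\end{equation}

\begin{claim}\label{cl:cover}
Let $q_0\geq2$ be an integer such that every set $U$ with $\nu(U)\leq1/q_0$ is cheap. Let $F$ be an induced subgraph of $G$, and let $W\subseteq V(F)$ be such that every $W$-cut has a side contained in $W$. Then there is a cover $(\cS,Y)$ in which $|\cS|<16q_0^3$ and $Y$ has cost at most $\varepsilon(q_0)$.
\end{claim}

\begin{proof}
Start with the family $\cS$ of all $W$-cuts and with $Y=\emptyset$. As long as $|\cS|\geq16q_0^3$, let $q\geq q_0$ be the integer with
\[
16q^3\leq|\cS|<16(q+1)^3,
\]
and reduce the cover in one of two ways.

\medskip
\noindent\textbf{Case 1.} Some $S\in\cS$ has a side $A$ with $\nu(A)\leq q^{-1/2}$.

Delete $S$ from $\cS$. By (P3), we regain a cover by adding to $Y$ a set of cost at most $q^{-12}$.

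\medskip
\noindent\textbf{Case 2.} Every side $A$ of every member of $\cS$ satisfies $\nu(A)>q^{-1/2}$.

For each $S\in\cS$, choose distinct sides $A_S\subseteq W$ and $B_S$. We have $\nu(A_S)\nu(B_S)>1/q$. By averaging over ordered pairs of colors, there are colors $i,j$ such that $i\in\alpha(A_S)$ and $j\in\alpha(B_S)$ for at least $|\cS|/q\geq16q^2$ members $S$. The vertices whose sets contain a given color form an independent set. So Lemma~\ref{lem:align} gives at least $2q^2$ members of $\cS$ that are aligned at some vertex $x\in W$.

Delete these cuts from $\cS$. A maximal independent set that avoids a deleted cut $S$ either contains $x$ or belongs to $\cJ(x,S)$. We restore the cover in three stages.

First, $x$ has a nonneighbor in $W\setminus\{x\}$, so $N(x)$ contains a $W$-cut. Add one such cut to $\cS$. It is avoided by all independent sets containing $x$.

Second, list the families $\cJ(x,S)$ for the deleted cuts $S$. While the list has $r\geq q$ entries, apply Lemma~\ref{lem:private} to the corresponding $r$ cuts. The resulting sets $U_l$ are pairwise complete, so one of them satisfies $\nu(U_l)\leq1/r$ and is cheap. Thus the sets that belong to the $l$th entry and to no other entry can be met at cost at most $r\cdot r^{-12}$. Enlarge $Y$ accordingly and remove this entry. We stop with $q-1$ entries, having paid at most
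\[
\sum_{r\geq q}r^{-11}\leq q^{-11}+\tfrac1{10}q^{-10}.
\]

Third, apply Lemma~\ref{lem:chain} to each remaining entry. At most $q-1$ of the resulting sets $U_j$ have $\nu(U_j)>1/q$, and for these we add $S'_j$ to $\cS$. The other sets $U_j$ are cheap, and for these we enlarge $Y$ to meet all members of $\cI(F,x,U_j)$. For one entry this costs at most
\[
\sum_{j:\,\nu(U_j)\leq1/q}\nu(U_j)^{12}\leq q^{-11}\sum_j\nu(U_j)\leq q^{-11}.
\]

We again have a cover. We added at most $1+(q-1)^2\leq q^2$ cuts, so $|\cS|$ has dropped by at least $q^2$. The cost of $Y$ has grown by at most $q\cdot q^{-11}+\frac1{10}q^{-10}=\frac{11}{10}q^{-10}$.

\medskip
Say that a reduction has \emph{size} $1$ in Case 1 and size $q^2$ in Case 2. It decreases $|\cS|$ by at least its size, and it costs at most $\frac{11}{10}q^{-12}$ times its size. All reductions made with a given $q$, except possibly the last, leave $|\cS|\geq16q^3$. Their sizes therefore add up to at most
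\[
16(q+1)^3-16q^3+q^2=49q^2+48q+16.
\]
Summing over $q\geq q_0$ proves the claim.
\end{proof}

\begin{claim}\label{cl:cheap}
Every set $U$ with $\nu(U)\leq1/2$ is cheap.
\end{claim}

\begin{proof}
We use induction on $|\alpha(U)|$. Let $\delta=\nu(U)>0$ and $q_0=\lceil\delta^{-2}\rceil$. Then $4\leq q_0\leq\frac54\delta^{-2}$. Since $1/q_0<\delta$, all sets $U'$ with $\nu(U')\leq1/q_0$ are cheap.

Fix $F$ and $b$. The members of $\cI(F,b,U)$ remain maximal independent sets when $N_F(b)\setminus U$ is deleted from $F$. So we may assume that $W=N_F(b)$ is contained in $U$. Every $W$-cut contains $b$, since $b$ is complete to $W$. By (P1), $b$ is complete to one of its sides, and this side is contained in $W$. Let $(\cS,Y)$ be the cover given by Claim~\ref{cl:cover}. By (P3), the maximal independent sets avoiding any one member of $\cS$ can be met at cost at most $\delta^{24}$.

Let $K$ be the set of vertices of $W$ that are adjacent to all other vertices of $W$. It is a clique, so its cost is at most $\nu(K)^{24}\leq\delta^{24}$. Every $I\in\cI(F,b,U)$ contains a vertex $w\in W$. If $w\notin K$, then $N(w)$ contains a $W$-cut, which $I$ avoids. Hence $I$ meets $K\cup Y$ or avoids a member of $\cS$. By \eqref{eq:eps},
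\[
\tau(\cI(F,b,U))\leq25q_0^{-9}+16q_0^3\delta^{24}\leq25\delta^{18}+32\delta^{18}\leq\delta^{12},
\]
where the last inequality uses $\delta^6\leq1/64$.
\end{proof}

The next claim uses the familiar splitting of a cutset according to the side to which each vertex is complete; compare \cite{Nguyen}.

\begin{claim}\label{cl:light}
Every $V(G)$-cut of $G$ has a side $A$ with $\nu(A)<3/4$.
\end{claim}

\begin{proof}
Suppose that a $V(G)$-cut $S$ has distinct sides $A,B$ with $\nu(B)\geq\nu(A)=1-\gamma$, where $0\leq\gamma\leq1/4$. By (P1), each vertex of $S$ is complete to $A$ or to $B$. Thus $\nu(S)\leq2\gamma$, and $S$ is cheap by Claim~\ref{cl:cheap}.

Fix $a\in A$ and $b\in B$. If $I\in\cI(G)$ meets $S$, then $I$ avoids $A$ or $B$, and so $I\in\cI(G,a,S)\cup\cI(G,b,S)$. Together with (P3), this gives
\[
\tau(\cI(G))\leq(1-\gamma)^{24}+2(2\gamma)^{12}\leq(1-\gamma)+\gamma=1,
\]
a contradiction.
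\end{proof}

Clearly $G$ has at least two vertices. If some vertex $w$ is adjacent to all others, then
\[
\tau(\cI(G))\leq\nu(\{w\})^{24}+\nu(V(G)\setminus\{w\})^{24}\leq1,
\]
a contradiction. Hence the neighborhood of every vertex contains a $V(G)$-cut, and every maximal independent set avoids some $V(G)$-cut. By Claim~\ref{cl:cheap}, we may apply Claim~\ref{cl:cover} with $F=G$, $W=V(G)$ and $q_0=2$. Now (P3), Claim~\ref{cl:light} and \eqref{eq:eps} give
\[
\tau(\cI(G))\leq\varepsilon(2)+128\,(3/4)^{24}<\tfrac12+\tfrac12.
\]
This contradiction proves Theorem~\ref{thm:weighted}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Theorem~\ref{thm:weighted} and averaging, every coloring with many colors has a vertex at which many colors are available. We would like to set this vertex aside and continue with the rest of the graph, but the vertices set aside must not block later steps. We keep them all on a small set of reserved colors, and we replace this set each time a vertex is added. This is possible when there are not too many distinct sets of available colors, which we show to be the case in prime graphs. Homogeneous sets are then handled by induction.

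Modular decomposition was applied to recoloring by Belavadi, Cameron and Sintiari \cite{BCS}. Huang, Ma and Zhang \cite{HMZ} described the frozen colorings of a blowup through the maximal independent sets of its base graph, and we view color classes in the same way.

\subsection{Prerequisites}

\begin{lem}\label{lem:matching}
Let $t\geq2$, and let $F$ be a connected $P_5$-free graph with $\omega(F)\leq t$ that is complete or prime. Then every induced matching of $F$ has fewer than $t^{4t}$ edges.
\end{lem}

\begin{proof}
We may assume that $F$ is prime. For a clique $K$, let $C(K)$ be the set of vertices outside $K$ that are complete to $K$. Call a component \emph{nontrivial} if it has an edge.

We first show that $F[C(K)]$ has at most $t^2$ nontrivial components. This is clear if $K=\emptyset$. Otherwise, for each nontrivial component $D$ there is a vertex $z_D$ mixed on $D$, because $F$ is prime. Since $z_D\notin K\cup C(K)$, it has a nonneighbor $u_D\in K$. Suppose that $D\neq D'$ and $u_D=u_{D'}=u$, and write $z=z_D$ and $z'=z_{D'}$. By Observation~\ref{obs:p5}(i), $z$ is not mixed on $D'$ and $z'$ is not mixed on $D$; in particular $z\neq z'$. Suppose that $z\not\sim z'$. Up to symmetry, there are three possibilities.
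\begin{itemize}
\item If $z$ is anticomplete to $D'$ and $z'$ is anticomplete to $D$, then $u$ is mixed on the anticomplete connected sets $D\cup\{z\}$ and $D'\cup\{z'\}$.
\item If $z$ is complete to $D'$ and $z'$ is anticomplete to $D$, then $z$ is mixed on the anticomplete connected sets $D$ and $D'\cup\{z'\}$.
\item If $z$ is complete to $D'$ and $z'$ is complete to $D$, then $z'dud'z$ is an induced $P_5$ for $d\in D\setminus N(z)$ and $d'\in D'\setminus N(z')$.
\end{itemize}
Each is impossible. So the vertices $z_D$ with a given $u_D$ form a clique, and there are at most $|K|t\leq t^2$ nontrivial components.

Let $g_j$ be the largest size of an induced matching in $F[C(K)]$ over all cliques $K$ of size $j$, with $g_j=0$ if there is no such clique. Then $g_{t-1}=0$. Let $|K|=j<t-1$, and fix an induced matching of $F[C(K)]$. By Theorem~\ref{thm:bt}, the nontrivial components of $F[C(K)]$ are dominated by at most $t^2(t+1)$ vertices of $C(K)$. Each edge of the matching contains one of these vertices or a neighbor of one. Such a vertex $v$ is an end of, or is mixed on, at most one edge of the matching. The edges to which $v$ is complete lie in $C(K\cup\{v\})$. Therefore
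\[
g_j+1\leq t^2(t+1)(g_{j+1}+1)+1\leq t^4(g_{j+1}+1),
\]
and so $g_0<t^{4t}$.
\end{proof}

\begin{lem}\label{lem:lists}
Let $F$ be as in Lemma~\ref{lem:matching}, and suppose that $F$ is $t$-colorable. Assign to each vertex $u$ a possibly empty set $\Phi(u)\subseteq[k]$. Then there are at most $(t^{4t}k)^t$ distinct sets of the form $\bigcup_{u\in N(v)}\Phi(u)$ with $v\in V(F)$.
\end{lem}

\begin{proof}
Partition $V(F)$ into independent sets $X_1,\ldots,X_t$, and fix $i\neq j$. By Lemma~\ref{lem:matching}, $F[X_i\cup X_j]$ has fewer than $t^{4t}$ nontrivial components. Two vertices of $X_i$ in the same component have a common neighbor in $X_j$, since a shortest path between them in this component is induced and has even length. By Observation~\ref{obs:p5}(ii), their neighborhoods in $X_j$ are comparable.

Thus, as $v$ ranges over the vertices of $X_i$ in one component, the sets $\bigcup_{u\in N(v)\cap X_j}\Phi(u)$ form a chain, which has at most $k$ nonempty members. As $v$ ranges over $X_i$, these sets therefore take at most $t^{4t}k$ values. Multiplying over $j\neq i$ and summing over $i$ gives the bound $t(t^{4t}k)^{t-1}\leq(t^{4t}k)^t$.
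\end{proof}

Only the logarithm of this bound will matter. We choose the reserved colors by randomly splitting the colors, a standard device in list coloring that goes back to Erd\H{o}s, Rubin and Taylor \cite{ERT}.

\begin{lem}\label{lem:reserve}
Let $t\geq2$, $k\geq(2t)^{29}$ and $L=\lfloor k/(4t^{24})\rfloor$. Let $\Sigma\subseteq[k]$, and let $\cL$ be a family of at most $(t^{4t}k)^t$ subsets of $[k]$ such that $|\Lambda|\geq2L$ and $|\Lambda\setminus\Sigma|\geq L$ for all $\Lambda\in\cL$. Then there are pairwise disjoint sets $\Sigma'_1,\ldots,\Sigma'_t\subseteq[k]\setminus\Sigma$, with union $\Sigma'$, such that $|\Sigma'|\leq k/t$ and every $\Lambda\in\cL$ meets each $\Sigma'_i$ and satisfies $|\Lambda\setminus\Sigma'|\geq L$.
\end{lem}

\begin{proof}
Independently place each color of $[k]\setminus\Sigma$ in at most one of the sets $\Sigma'_i$, choosing each set with probability $1/(16t^2)$. By Markov's inequality, $|\Sigma'|>k/t$ with probability at most $1/16$.

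Fix $\Lambda\in\cL$. It avoids a given $\Sigma'_i$ with probability at most $e^{-L/(16t^2)}$. If $|\Lambda\setminus\Sigma'|<L$, then $\Sigma'$ contains at least $L$ of any $2L$ fixed colors of $\Lambda$. This has probability at most $\binom{2L}{L}16^{-L}\leq4^{-L}\leq e^{-L/(16t^2)}$. So the probability that some requirement fails is at most
\[
\tfrac1{16}+(t+1)(t^{4t}k)^t\,e^{-L/(16t^2)}.
\]
Put $\kappa=k^{1/29}\geq2t$. Since $L\geq k/(8t^{24})$, we have
\[
\frac{L}{16t^2}\geq\frac{k}{2^7t^{26}}\geq2^{19}\kappa^3,
\qquad
\ln\bigl((t+1)(t^{4t}k)^t\bigr)\leq t+4t^3+29t\kappa\leq34\kappa^3.
\]
Hence the probability of failure is less than $1$.
\end{proof}

\subsection{The recoloring sequence}

Any two $k$-colorings can be joined through a fixed $t$-coloring, so Theorem~\ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:strong}
Let $G$ be a $P_5$-free graph on $n$ vertices, and let $\Pi$ be a set of $k\geq(2t)^{29}$ colors. Let $\phi$ and $\alpha$ be colorings of $G$ with colors from $\Pi$, where $\alpha$ uses at most $t$ colors. Then $\phi$ can be transformed to $\alpha$ in at most $4n^2$ steps, using only colors from $\Pi$.
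\end{thm}

\begin{proof}
We use induction on $n$, for all $t$ and $\Pi$ at once. The case $n\leq1$ is trivial, and if $G$ is disconnected we treat its components separately. So assume that $G$ is connected and $n\geq2$, whence $t\geq2$. After renaming colors, $\Pi=[k]$ and $\alpha$ takes its values in $[t]$.

Let $F$ and the sets $M_v$ be given by Theorem~\ref{thm:gallai}, and put $m=|V(F)|\geq2$. The graph $F$ is isomorphic to an induced subgraph of $G$, so it is $P_5$-free and $t$-colorable. The map $v\mapsto\alpha(M_v)$ is a set coloring of $F$. Put $t_v=|\alpha(M_v)|$. Since $v$ has a neighbor in $F$, we have $1\leq t_v\leq t-1$.

Let $L=\lfloor k/(4t^{24})\rfloor$. For $Q\subseteq V(F)$ and $v\in V(F)$, define
\[
\Lambda_Q(v)=[k]\setminus\bigcup_{u\in N_F(v)\setminus Q}\phi(M_u).
\]
This set can only grow when $Q$ grows. Given $\Sigma\subseteq[k]$ and a $k$-coloring $\psi$ of $G$, call $(Q,\Sigma,\psi)$ a \emph{state} if
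\begin{enumerate}
\item[(a)] $\psi$ agrees with $\phi$ on $M_u$ for all $u\notin Q$;
\item[(b)] $|\Sigma|\leq k/t$, and $\psi(M_u)\subseteq\Sigma$ for all $u\in Q$;
\item[(c)] $|\Lambda_Q(u)|\geq2L$ and $|\Lambda_Q(u)\setminus\Sigma|\geq L$ for all $u\in Q$.
\end{enumerate}
Note that $(\emptyset,\emptyset,\phi)$ is a state. Let $(Q,\Sigma,\psi)$ be any state with $Q\neq V(F)$.

\begin{claim}\label{cl:next}
Some $v\in V(F)\setminus Q$ satisfies $|\Lambda_Q(v)\setminus\Sigma|\geq\max\{2L,(2t_v)^{29}\}$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:weighted}, there is a set $Y\subseteq V(F)\setminus Q$ with $\sum_{y\in Y}(t_y/t)^{24}\leq1$ that meets all maximal independent sets of $F-Q$. For each color $c$, the set $\{u\notin Q:c\in\phi(M_u)\}$ is independent. Extend it to a maximal independent set of $F-Q$. The extension contains some $y\in Y$, and then $c\in\Lambda_Q(y)$. Hence
\[
\sum_{y\in Y}|\Lambda_Q(y)\setminus\Sigma|\geq k-|\Sigma|\geq\frac{t-1}{t}\,k\sum_{y\in Y}\Bigl(\frac{t_y}{t}\Bigr)^{24}.
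\]
So some $v\in Y$ satisfies $|\Lambda_Q(v)\setminus\Sigma|\geq\frac{t-1}{t}k(t_v/t)^{24}$. This is at least $k/(2t^{24})\geq2L$. It is also at least $2^{29}(t-1)t^4t_v^{24}\geq(2t_v)^{29}$.
\end{proof}

Fix such a vertex $v$, and put $Q'=Q\cup\{v\}$.

\begin{claim}\label{cl:move}
There is a state $(Q',\Sigma',\psi')$ such that $\psi$ can be transformed to $\psi'$ in at most $4|M_v|^2+n$ steps.
\end{claim}

\begin{proof}
Let $\cL=\{\Lambda_{Q'}(u):u\in Q'\}$. Apply Lemma~\ref{lem:lists} with $\Phi(u)=\emptyset$ for $u\in Q'$ and $\Phi(u)=\phi(M_u)$ otherwise. It gives $|\cL|\leq(t^{4t}k)^t$. By (c) and Claim~\ref{cl:next}, Lemma~\ref{lem:reserve} applies to $\Sigma$ and $\cL$. Let $\Sigma'_1,\ldots,\Sigma'_t$ and $\Sigma'$ be the resulting sets.

For $u\in Q'$ and $i\in[t]$, choose $c(u,i)\in\Lambda_{Q'}(u)\cap\Sigma'_i$. For $x\in M_u$, define
\[
\psi'(x)=
\begin{cases}
c(u,\alpha(x))&\text{if }u\in Q',\\
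\phi(x)&\text{if }u\notin Q'.
\end{cases}
\]
Two adjacent vertices colored by the first rule have different colors under $\alpha$, so their new colors lie in different sets $\Sigma'_i$. An edge whose ends are colored by different rules is properly colored because $c(u,i)\in\Lambda_{Q'}(u)$. Thus $\psi'$ is proper, and $(Q',\Sigma',\psi')$ is a state.

We recolor $M_v$ first. Let $\Pi_v=[k]\setminus\psi(N_G(M_v))$. Since $M_v$ is homogeneous, $\psi(M_v)\subseteq\Pi_v$. Moreover, $\Lambda_{Q'}(v)=\Lambda_Q(v)$ and $\Sigma'\cap\Sigma=\emptyset$, so (a) and (b) give
\[
\psi'(M_v)\subseteq\Lambda_Q(v)\setminus\Sigma\subseteq\Pi_v.
\]
In particular $|\Pi_v|\geq(2t_v)^{29}$, and $\psi'$ uses $t_v$ colors on $M_v$. By induction, we can transform $\psi$ to $\psi'$ on $G[M_v]$ in at most $4|M_v|^2$ steps with colors from $\Pi_v$. All these steps are valid in $G$.

Next, recolor each vertex $x\in\bigcup_{u\in Q}M_u$ with $\psi'(x)$, in any order. When $x$ is recolored, each of its neighbors either has its color under $\psi'$ or still has a color in $\Sigma$. Since $\psi'$ is proper and $\psi'(x)\notin\Sigma$, the step is valid. This takes at most $n$ steps.
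\end{proof}

After $m$ applications of Claim~\ref{cl:move}, we reach a state with $Q=V(F)$. By (b), its coloring uses at most $k/2\leq k-2t$ colors. Observation~\ref{obs:few} transforms it to $\alpha$ in at most $2n$ further steps. Since
\[
n^2-\sum_v|M_v|^2=\sum_v|M_v|\,(n-|M_v|)\geq(m-1)n,
\]
the total number of steps is at most
\[
4\sum_v|M_v|^2+(m+2)n\leq4\sum_v|M_v|^2+4(m-1)n\leq4n^2.
\]
This proves Theorem~\ref{thm:strong}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dich}}\label{sec:dich}

We begin with (i). By Theorem~\ref{thm:main}, it suffices to consider a $(K_{1,m}+K_1)$-free graph $G$ with a $t$-coloring $\alpha$. In such a graph, a vertex with at least $m$ neighbors in an independent set is complete to that set.

\begin{claim}\label{cl:star}
Let $X$ be an independent set of $G$. From any $k$-coloring, by recoloring only vertices of $X$, we can reach one that uses at most $mt$ colors on $X$.
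\end{claim}

\begin{proof}
Among the colorings reachable in this way, choose one for which the set $\Phi$ of colors on $X$ is smallest. Suppose that $|\Phi|>mt$. Partition the vertices outside $X$ whose colors lie in $\Phi$ into independent sets $U_1,\ldots,U_t$. Each of these vertices has a nonneighbor in $X$, and hence fewer than $m$ neighbors in $X$.

For each $c\in\Phi$, some vertex $x_c\in X$ of color $c$ has neighbors of all other colors in $\Phi$, since otherwise $c$ could be removed from $X$. Then $x_c$ has at least $m$ neighbors in some $U_j$, so it is complete to $U_j$. But fewer than $m$ vertices of $X$ are complete to a given nonempty $U_j$. Hence $|\Phi|<mt$, a contradiction.
\end{proof}

Applying Claim~\ref{cl:star} to each color class of $\alpha$ in turn, we reach a coloring with at most $mt^2$ colors. By Observation~\ref{obs:few}, $G$ is $k$-mixing for all $k\geq mt^2+2t$. This proves (i).

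We now prove (ii). The graph $K_2+2K_1$ plays the same role here as it does for First-Fit \cite{KPT}. Fix $k\geq4$. It suffices to find a bipartite $H$-free graph with a frozen $k$-coloring.

\medskip
\noindent\textbf{Case 1.} $H$ contains a cycle.

Bonamy, Bousquet and Perarnau \cite{BBP} showed that there are $(k-1)$-regular graphs of arbitrarily large girth with a frozen $k$-coloring. Take one of girth greater than $|V(H)|$. Its bipartite double cover has no shorter cycle, so it is $H$-free, and the frozen coloring lifts to it.

\medskip
\noindent\textbf{Case 2.} $H$ contains an induced $K_2+2K_1$.

Delete a perfect matching from $K_{k,k}$, and give the ends of the $i$th deleted edge color $i$. This coloring is frozen \cite{CHJ}. Exactly two vertices are anticomplete to any given edge, and they are adjacent. Hence the graph is $H$-free.

\medskip
It remains to check that a forest $H$ with no induced $K_2+2K_1$ falls under (i). This is clear if $H$ has no edge. If $H$ has a vertex of degree $m\geq3$, then all its neighbors are leaves and at most one other vertex exists, so $H$ is an induced subgraph of $K_{1,m}+K_1$. Otherwise $H$ is a disjoint union of at most two paths. If it is one path, then it has at most five vertices. If it is two paths, then it is $2K_2$, $K_2+K_1$ or $P_3+K_1$. All these graphs are induced subgraphs of $P_5$.\qed

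\section{Conclusion}

Theorems~\ref{thm:lei} and \ref{thm:main} show that the threshold $f(t)$ lies between two polynomials, and that Problem~\ref{prob:lei} has a negative answer for $k\geq(2t)^{29}$. Our argument does not settle the range $\binom t2<k<(2t)^{29}$, and we have not optimized the exponents.

\begin{problem}
Is $f(t)=O(t^2)$? Can the bound in Theorem~\ref{thm:hit} be lowered to $O(t^2)$?
\end{problem}

The frozen colorings constructed in \cite{LMMSW} show that both bounds would be best possible. Our proof does not bound First-Fit. By \cite{BB}, a positive answer to the next problem would give recoloring sequences of length linear in $n$ with polynomially many colors.

\begin{problem}
Is the number of colors used by First-Fit on a $P_5$-free graph $G$ bounded by a polynomial in $\chi(G)$?
\end{problem}

\end{document}
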